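\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{\Delta}
\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fj{{\mathfrak j}}
\def\num{{\rm num}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\nn}{NNef}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title[Specialization of divisorial valuations]{Specialization of divisorial valuations on klt pairs and non-nef loci}
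\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an integer-valued divisorial valuation on a klt pair can be specialized to any point of its center, or to the special fiber of a klt degeneration, with the expected bound on the log discrepancy. The new valuation is again integer-valued, dominates the old one on every function, and takes the same values modulo $\Z$ on prescribed $\Q$-Cartier Weil divisors. The proof applies Landi's semicontinuity theorem for minimal log discrepancies to an auxiliary pair of large dimension. We deduce that every $n$-dimensional klt singularity carries such a valuation with log discrepancy at most $n$ and volume at most $1$, and we obtain a Siu-type theorem for non-nef loci on klt pairs.
\end{abstract}

\maketitle
{\let\thefootnote\relax
\footnotetext{\textbf{Key-words:} divisorial valuations; log discrepancies; klt pairs; non-nef locus.
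\textbf{A.M.S. classification:} 14B05, 14E30, 14C20.}}

\section*{Introduction}

Let $(X,\D)$ be a complex klt pair, with $\D$ an effective $\Q$-Weil divisor. In this paper a \emph{divisorial valuation} is always \emph{integer-valued}: it has the form $v=q\ord_E$, where $E$ is a prime divisor over $X$ and $q$ is a positive integer. We write $c_X(v)$ for its center and
$$A_{X,\D}(v):=q\,\big(1+a(E,X,\D)\big)$$
for its log discrepancy. The \emph{minimal log discrepancy} $\mld(Z)$ of a subvariety $Z\subsetneq X$ is the least log discrepancy of a divisorial valuation with center $Z$.

When $X$ is projective, these valuations measure the base loci of a pseudoeffective $\R$-Cartier divisor $D$. Each has a numerical vanishing order $v_\num(D)$, and the \emph{non-nef locus} is
$$\nn(D):=\bigcup\{c_X(v),\ v_\num(D)>0\}.$$
Boucksom, Broustet and Pacienza \cite{BBP} proved that $\nn(K_X+\D)$ is the restricted base locus $\B_-(K_X+\D)$ and that its components are uniruled. The equality of the two loci was extended to every $D$ in \cite{CDB}. The proof of uniruledness runs a Minimal Model Program, whose steps raise the log discrepancies of the valuations responsible for the base locus.

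To follow this process one needs to know which valuations of bounded log discrepancy occur at a given point, and how they vary with the point. For the smallest log discrepancy the expected answer was Ambro's semicontinuity conjecture \cite{Amb}, one of the two local statements to which Shokurov reduced termination of flips \cite{Sho}. It was proved for smooth varieties in \cite{EMY}, for local complete intersections in \cite{EM}, for quotient singularities in \cite{Nak}, and recently in general by Landi \cite{Lan}.

This theorem compares two numbers. It says nothing about a valuation that is not minimal, and it does not relate the divisor at the special point to the divisor at the general point. It therefore does not, as stated, transport vanishing orders, base ideals or volumes. Our main result specializes the valuations themselves.

\begin{thmA}
Let $(X,\D)$ be a klt pair, $v$ a divisorial valuation with center $Z$, and $W\subset Z$ a subvariety. Let $G_1,\dots,G_t$ be $\Q$-Cartier Weil divisors on $X$.
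\begin{enumerate}
\item[(i)] There is a divisorial valuation $w$ with center $W$ such that
\begin{enumerate}
\item[(a)] $A_{X,\D}(w)\le A_{X,\D}(v)+\dim Z-\dim W$;
\item[(b)] $w(f)\ge v(f)$ for every $f\in\cO_{X,W}$;
\item[(c)] $w(G_k)-v(G_k)\in\Z$ for every $k$.
\end{enumerate}
\item[(ii)] Let $S$ be a prime Cartier divisor such that $(X,S+\D)$ is plt, and write $(K_X+S+\D)|_S=K_S+\D_S$. Assume that $W\subset S$, that $Z\not\subset S$, and that $S$ is not a component of any $G_k$. Then there is a divisorial valuation $w$ on $S$, with center $W$, such that
\begin{enumerate}
\item[(a)] $A_{S,\D_S}(w)\le A_{X,\D}(v)+\dim Z-\dim W-1$;
\item[(b)] $w(f|_S)\ge v(f)$ for every $f\in\cO_{X,W}$;
\item[(c)] $w(G_k|_S)-v(G_k)\in\Z$ for every $k$.
\end{enumerate}
\end{enumerate}
\end{thmA}

If $W$ is a component of $Z\cap S$, then (ii)(a) reads $A_{S,\D_S}(w)\le A_{X,\D}(v)$. Thus in a projective klt degeneration every divisor over the generic fiber specializes to the special fiber with no increase in log discrepancy (Corollary~\ref{cor:family}). Both bounds (a) are attained by blow-ups of smooth subvarieties of a smooth variety. Integrality is an essential part of the statement: a real multiple of any divisorial valuation centered at $W$ satisfies (a), and another one satisfies (b).

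We give two applications. For a divisorial valuation $w$ centered at a closed point $x$ of an $n$-dimensional variety, set
$$\fa_m(w):=\{f\in\cO_{X,x},\ w(f)\ge m\},\qquad
\vol(w):=\limsup_{m\to\infty}\frac{\dim_\C\cO_{X,x}/\fa_m(w)}{m^n/n!}.$$
For $D$ pseudoeffective and $a>0$, set
$$\mu_a(D,x):=\sup\{v_\num(D),\ c_X(v)=\{x\},\ A_{X,\D}(v)\le a\},$$
the supremum of the empty set being $0$.

\begin{thmB}
Let $(X,\D)$ be a klt pair of dimension $n$.
\begin{enumerate}
\item[(i)] Let $x\in X$ be a closed point and let $a_1,\dots,a_n$ be positive integers. There is a divisorial valuation $w$ centered at $x$ with $A_{X,\D}(w)\le\sum a_i$ and
$$\dim_\C\cO_{X,x}/\fa_m(w)\le\#\Big\{\alpha\in\N^n,\ \sum a_i\alpha_i<m\Big\}\quad\text{for all }m\ge1.$$
In particular, some divisorial valuation centered at $x$ satisfies $A_{X,\D}(w)\le n$ and $\vol(w)\le1$.
\item[(ii)] Assume that $X$ is projective and that $D$ is a pseudoeffective $\R$-Cartier divisor. For every $a>0$ the function $x\mapsto\mu_a(D,x)$ is Zariski upper semicontinuous on closed points. If $a\ge n$, it is positive exactly on $\nn(D)$.
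\end{enumerate}
\end{thmB}

Part (i) realizes two known inequalities on a single valuation: the bound $\mld(x)\le n$ of \cite{Lan}, and the bound $n^n$ for the normalized volume \cite{LX}. In general this valuation computes neither invariant. For instance, the ordinary blow-up of the double point $xy=z_1^2+\dots+z_{n-1}^2$ has log discrepancy $n-1$ and volume $2$. For $n\ge4$, weight $2$ on $y$ and weight $1$ on the other variables give log discrepancy $n$ and volume $1$. As for (ii), when $X$ is smooth and $\D=0$ the function $\mu_n$ is the asymptotic multiplicity of $D$, and we recover an algebraic form of Siu's theorem \cite{Siu}.

For smooth $X$, statements such as Theorem A follow from the description of valuations by cylinders of arcs \cite{EMY,ELM}. Without conditions (b) and (c), part (i) is Landi's theorem, and part (ii) follows from it by precise inversion of adjunction \cite{PIA}. The idea of degenerating smooth points to a singular one, used in Theorem B(i), goes back to Angehrn and Siu \cite{AS}. It was applied to normalized volumes, that is to real valuations, in \cite{BL}.

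The new step is the construction in Section~\ref{sec:aux}. We pass to a finite quotient of the product of a cover of $X$ with an affine space of large dimension. On it we choose a boundary for which any valuation violating (b) or (c) has large log discrepancy. We then apply Landi's theorem to this pair. That theorem is a recent preprint and we use it as a black box. Because of the auxiliary factor we need it in all dimensions, even when $\dim X$ is fixed.

Our motivation was termination of arbitrary sequences of flips, and we do not prove it. It is known for pairs of general type or with big boundary \cite{Has}, and for programs with scaling \cite{HW}. The missing half of Shokurov's criterion is the ascending chain condition for minimal log discrepancies, which Theorem A does not give.

Section 1 contains preliminaries, including a compactness lemma for valuations of bounded log discrepancy. Theorems A and B are proved in Sections 2 and 3.

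\section{Preliminaries}

Varieties and subvarieties are irreducible and quasi-projective over $\C$. We follow \cite{KM} for singularities of pairs.

\subsection{Log discrepancies}
We extend log discrepancies by homogeneity to positive rational multiples of divisorial valuations, and give the trivial valuation log discrepancy $0$. The restriction of a divisorial valuation to a subfield containing $\C$ is divisorial or trivial. We shall use two standard facts.

First, let $(X',\D')\to(X,\D)$ be a finite surjective crepant morphism. Then
\begin{equation}\label{eq:finite}
A_{X',\D'}(u)=A_{X,\D}\big(u|_{\C(X)}\big);
\end{equation}
see the proof of \cite[Proposition 5.20]{KM}.

Second, let $Y$ be smooth and let $\sum F_i$ have simple normal crossings near the generic point of $c_Y(u)$. Then
\begin{equation}\label{eq:snc}
A_Y(u)\ge\sum_i u(F_i),
\end{equation}
with equality if $u$ is monomial with respect to the $F_i$.

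Now let $\pi:Y\to X$ be a log resolution of a klt pair, and write $\pi^*(K_X+\D)=K_Y+\sum b_iF_i$. Then $A_{X,\D}(u)=A_Y(u)-\sum b_iu(F_i)$. Since all $b_i<1$, inequality \eqref{eq:snc} gives a constant $C$ such that
\begin{equation}\label{eq:compare}
A_Y(u)\le C\,A_{X,\D}(u)\quad\text{for all }u.
\end{equation}

\begin{lem}\label{lem:product}
Let $(X,\D)$ be a pair and let $y_1,\dots,y_N$ be coordinates on $\A^N$. Let $u$ be a rational multiple of a divisorial valuation having a center on $X\times\A^N$. Then
$$A_{X\times\A^N,\D\times\A^N}(u)\ge A_{X,\D}\big(u|_{\C(X)}\big)+\sum_i u(y_i).$$
Equality holds if $u(\sum_\alpha h_\alpha y^\alpha)=\min_\alpha u(h_\alpha y^\alpha)$ for all $h_\alpha\in\C(X)$.
\end{lem}

\begin{proof}
Write $u|_{\C(X)}=q\ord_E$, with $E$ a divisor on a resolution $Y$ of $X$. The center of $u$ on $Y\times\A^N$ dominates $E$. Over the generic point of $E$, the crepant boundary is a multiple of $E\times\A^N$. Apply \eqref{eq:snc} to $E\times\A^N$ and the coordinate hyperplanes. If $u|_{\C(X)}$ is trivial, argue in the same way over the generic point of $X$.
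\end{proof}

\subsection{Semicontinuity of minimal log discrepancies}
We need the following case of Landi's result.

\begin{thm}[Landi \cite{Lan}]\label{thm:landi}
Let $(X,\D)$ be a complex klt pair of any dimension, with $\D$ an effective $\Q$-Weil divisor. Then $x\mapsto\mld(\{x\})$ is lower semicontinuous on the closed points of $X$.
\end{thm}

By \cite[Proposition 2.3]{Amb}, a general closed point $z$ of a subvariety $Z\subsetneq X$ satisfies $\mld(\{z\})=\mld(Z)+\dim Z$. Apply this to $Z$ and to a subvariety $W\subset Z$. Theorem~\ref{thm:landi} then gives
\begin{equation}\label{eq:lsc}
\mld(W)\le\mld(Z)+\dim Z-\dim W.
\end{equation}

\subsection{A compactness lemma}
Let $Y$ be a smooth variety and $Y_\infty$ its arc space. We recall the following from \cite[Section 2]{ELM} and \cite{dFEI}.
\begin{itemize}
\item A closed cylinder in $Y_\infty$ has finitely many irreducible components, and they are cylinders. A strict inclusion of irreducible closed cylinders strictly changes the codimension.
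\item If $C$ is an irreducible closed cylinder that does not dominate $Y$, the order of vanishing along its generic arc is a divisorial valuation $v_C$, and $A_Y(v_C)\le\codim C$.
\item For each divisorial valuation $v$ there is an irreducible closed cylinder $C(v)$ with $v_{C(v)}=v$ and $\codim C(v)=A_Y(v)$.
\end{itemize}

\begin{lem}\label{lem:compact}
Let $(X,\D)$ be klt, let $W\subsetneq X$ be a subvariety, and let $G_1,\dots,G_t$ be $\Q$-Cartier $\Q$-divisors. Let $(\fa_j)_{j\ge1}$ be nonzero ideals, $(m_j)_{j\ge1}$ positive integers, and $a$ a real number. Suppose that for each $l\ge1$ there is a divisorial valuation $w_l$ with center $W$ such that
$$A_{X,\D}(w_l)\le a,\qquad w_l(\fa_j)\ge m_j\ \text{ for }j\le l.$$
Then there is a divisorial valuation $w$ with center $W$ such that $A_{X,\D}(w)\le a$ and $w(\fa_j)\ge m_j$ for all $j$. Moreover there is an $l$ such that $w(G_k)=w_l(G_k)$ for all $k$.
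\end{lem}

\begin{proof}
Choose a log resolution $\pi:Y\to X$ with a simple normal crossing divisor $\sum F_i$ supporting the crepant boundary and all the $\pi^*G_k$. By \eqref{eq:snc} and \eqref{eq:compare}, the nonnegative integers $A_Y(w_l)$ and $w_l(F_i)$ are bounded. After passing to a subsequence they are independent of $l$, say $A_Y(w_l)=c$ and $w_l(F_i)=\nu_i$.

Let $C_l\subset Y_\infty$ be the closed cylinder of arcs $\gamma$ such that
$$\pi(\gamma(0))\in W,\qquad \ord_\gamma F_i\ge\nu_i\ \text{ for all }i,\qquad\ord_\gamma\fa_j\ge m_j\ \text{ for }j\le l.$$
Call an irreducible closed cylinder $C\subset C_1$ \emph{good} if $\codim C\le c$, if $c_X(v_C)=W$, and if $v_C(F_i)=\nu_i$ for all $i$. Orders of vanishing are upper semicontinuous. Hence an irreducible closed cylinder in $C_1$ that contains a good one is itself good.

The cylinder $C(w_l)$ is good and lies in $C_l$. So $C_l$ has a finite nonempty set of good components. Each good component of $C_{l+1}$ lies in a good component of $C_l$. By K\"onig's lemma there is a decreasing sequence consisting of one good component of each $C_l$. The codimensions are at most $c$, so the sequence is eventually equal to some $C$.

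Set $w:=v_C$. Since $C\subset C_l$ for all $l$, we have $w(\fa_j)\ge m_j$ for all $j$. Since $C$ is good, we have $c_X(w)=W$, $w(G_k)=w_l(G_k)$, and
$$A_{X,\D}(w)\le c-\sum b_i\nu_i=A_{X,\D}(w_l)\le a.\qedhere$$
\end{proof}

\subsection{Numerical vanishing orders}
Let $X$ be normal and projective. For a big $\R$-Cartier divisor $D$, the number $v_\num(D)$ is the infimum of $v(G)$ over effective $\R$-Cartier divisors $G\equiv D$. For $D$ pseudoeffective it is the limit of $v_\num(D+H)$ as the ample class $H$ tends to $0$. It is unchanged by birational pull-back \cite[Lemma 1.6]{BBP}.

An effective $\R$-Cartier divisor is a positive combination of effective Cartier divisors. So if $c_X(w)=\{x\}\subset c_X(v)$, then
\begin{equation}\label{eq:monotone}
w\ge v\text{ on }\cO_{X,x}\ \Longrightarrow\ w_\num(D)\ge v_\num(D).
\end{equation}

The next approximation statement is well known (cf.\ \cite[Section 2]{ELMNP}).

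\begin{lem}\label{lem:approx}
Let $Y$ be a smooth projective variety and $D$ a pseudoeffective $\R$-divisor on $Y$. For each integer $k\ge1$ there is a nonzero ideal $\fj_k\subset\cO_Y$ such that every divisorial valuation $v$ satisfies
$$v(\fj_k)\le k\,v_\num(D)\le v(\fj_k)+A_Y(v).$$
\end{lem}

\begin{proof}
Choose $\Q$-divisors $D_l\to D$ with $D_l-D$ and $D_l-D_{l+1}$ ample. The asymptotic multiplier ideals $\cJ_l:=\cJ(k\cdot\|D_l\|)$ decrease with $l$. By Nadel vanishing and Castelnuovo--Mumford regularity, they all become globally generated after twisting by one fixed line bundle \cite[Section 11.2]{Laz}. So they stabilize, and we let $\fj_k$ be their eventual value.

Subadditivity gives $v(\cJ_l)\le k\,v_\num(D_l)$. The definition of multiplier ideals gives $k\,v_\num(D_l)\le v(\cJ_l)+A_Y(v)$. Now let $l\to\infty$.
\end{proof}

\section{Proof of Theorem A}

\subsection{Finitely many conditions}\label{sec:aux}
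The following proposition is the core of the paper.

\begin{prop}\label{prop:main}
Let $(X,\D)$ be an affine klt pair, $v$ a divisorial valuation with center $Z$, and $W\subset Z$ a subvariety. Let $\fa_1,\dots,\fa_s$ be nonzero ideals with $m_j:=v(\fa_j)>0$. Let $G_1,\dots,G_t$ be Weil divisors such that $RG_k=\dv(g_k)$ for an integer $R\ge2$ and rational functions $g_k$. Set
$$a:=A_{X,\D}(v)+\dim Z-\dim W.$$
Then there is a divisorial valuation $w$ with center $W$ such that
$$A_{X,\D}(w)\le a,\qquad w(\fa_j)\ge m_j,\qquad w(g_k)\equiv v(g_k)\pmod R$$
for all $j$ and $k$.
\end{prop}

\begin{proof}
Put $e_k:=v(g_k)$ and $M:=\sum_jm_j$. Choose integers $c$ and $K$ with
\begin{equation}\label{eq:constants}
c>a,\qquad K/R\ge cM+c,
\end{equation}
and let $N:=K(t+1)$. Note that $K\ge2$.

\smallskip
\emph{Step 1: the auxiliary variety.}
Choose $R$-th roots $f_k$ of the $g_k$. Let $\widetilde X$ be the normalization of $X$ in $L:=\C(X)(f_1,\dots,f_t)$. The extension $L/\C(X)$ is Galois. Its group $\Gamma$ acts on $f_k$ through a character $\chi_k$, and the $\chi_k$ have trivial common kernel. Each $\dv(g_k)$ is divisible by $R$, so $\widetilde X\to X$ is \'etale in codimension one.

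Give $\A^N$ coordinates $y_{k,i}$ with $0\le k\le t$ and $1\le i\le K$. We think of them as $t+1$ blocks of $K$ variables. Let $(\gamma,\zeta)\in\Gamma\times\mu_R$ act on $\widetilde X\times\A^N$ by $\gamma$ on the first factor, and by
$$y_{0,i}\mapsto\zeta\,y_{0,i},\qquad y_{k,i}\mapsto\chi_k(\gamma)\,\zeta^{1-e_k}\,y_{k,i}\quad(k\ge1).$$
Let $\widehat X$ be the quotient, a normal affine variety.

A nontrivial group element multiplies some whole block by a scalar different from $1$. Its fixed locus therefore has codimension at least $K\ge2$, and the quotient map is \'etale in codimension one. The pull-back of $\D$ descends to an effective $\Q$-divisor $\widehat\D$, and $(\widehat X,\widehat\D)$ is klt by \eqref{eq:finite}. We write $\widehat A$ for its log discrepancy function. The image of $\widetilde X\times\{0\}$ is a copy of $X$, through which we regard $W\subset Z$ as subvarieties of $\widehat X$.

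The field $\C(\widehat X)$ is generated over $\C(X)$ by the $N$ invariant functions
\begin{equation}\label{eq:invariants}
y_{0,1}^R,\qquad \frac{y_{0,i}}{y_{0,1}}\quad(i\ge2),\qquad\frac{y_{k,i}\,y_{0,1}^{\,e_k-1}}{f_k}\quad(k\ge1).
\end{equation}
Indeed $L(y)$ is obtained from the field they generate by adjoining $L$ and $y_{0,1}$. This extension has degree at most $|\Gamma|R$, the order of the group.

Finally, define ideals on $\widehat X$ and a function on its divisorial valuations by
$$\fb_j:=\fa_j\cO_{\widehat X}+\big(y_{0,1}^{Rm_j},\dots,y_{0,K}^{Rm_j}\big),\qquad\fb:=\prod_j\fb_j,\qquad\Phi(u):=\widehat A(u)-c\,u(\fb).$$
Set $\kappa:=N/R-cM$.

\smallskip
\emph{Step 2: lifting $v$.}
Extend $v$ to a valuation $\tilde v$ of $L$, and then to $L(y)$ by
$$\tilde v\Big(\sum_\alpha h_\alpha y^\alpha\Big):=\min_\alpha\big(\tilde v(h_\alpha)+|\alpha|/R\big).$$
Let $\hat v$ be the restriction to $\C(\widehat X)$. It takes the value $1$ on the first function in \eqref{eq:invariants} and the value $0$ on the others. Distinct monomials in these functions have distinct exponents in $y$. Hence $\hat v$ is integer-valued, and it is a divisorial valuation on $\widehat X$ with center $Z$.

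By \eqref{eq:finite} and Lemma~\ref{lem:product} we have $\widehat A(\hat v)=A_{X,\D}(v)+N/R$. Also $\hat v(\fb_j)=m_j$. Therefore
\begin{equation}\label{eq:lift}
\Phi(\hat v)=\kappa+A_{X,\D}(v).
\end{equation}

\smallskip
\emph{Step 3: a lower bound for $\Phi$.}
Let $u$ be any divisorial valuation over $\widehat X$. Let $\tilde u$ be an extension to $L(y)$, and let $u_X$ be the restriction to $\C(X)$. Set
$$r_{k,i}:=R\,\tilde u(y_{k,i})\ge0,\qquad\rho_k:=\min_ir_{k,i}.$$
The valuation $u$ takes integer values on the functions \eqref{eq:invariants}. So the $r_{k,i}$ are integers, and
\begin{equation}\label{eq:congruence}
r_{0,i}\equiv r_{0,1},\qquad r_{k,i}+(e_k-1)r_{0,1}\equiv u(g_k)\pmod R\qquad(k\ge1).
\end{equation}
By \eqref{eq:finite}, Lemma~\ref{lem:product} and the definition of $\fb_j$,
\begin{equation}\label{eq:basic}
\widehat A(u)\ge A_{X,\D}(u_X)+\frac KR\sum_{k=0}^t\rho_k,\qquad u(\fb_j)=\min\{u(\fa_j),\,m_j\rho_0\}.
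\end{equation}

This shows that $\Phi(u)>0$ for every $u$. Indeed, if $\rho_0=0$ then $\Phi(u)=\widehat A(u)>0$. If $\rho_0>0$ then $\Phi(u)\ge(K/R-cM)\rho_0>0$.

Assume now that $u$ has center $W$. Then every $\rho_k\ge1$, and $u_X$ is a divisorial valuation on $X$ with center $W$. Write $\lambda^+:=\max\{\lambda,0\}$. Treating the cases $u(\fa_j)\ge m_j$ and $u(\fa_j)<m_j$ separately, we find
$$u(\fb_j)\le m_j+m_j(\rho_0-1)-\big(m_j-u(\fa_j)\big)^+.$$
Together with \eqref{eq:constants} and \eqref{eq:basic}, this yields
\begin{equation}\label{eq:penalty}
\Phi(u)\ge\kappa+A_{X,\D}(u_X)+c\sum_{k=0}^t(\rho_k-1)+c\sum_{j=1}^s\big(m_j-u(\fa_j)\big)^+.
\end{equation}

\smallskip
\emph{Step 4: semicontinuity on $\widehat X$.}
Take a log resolution of $(\widehat X,\widehat\D)$, of $\fb$ and of the ideal of $W$. Let $h_1,\dots,h_{2c}$ be general linear combinations of a finite set of generators of $\fb$, and put
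$$B:=\frac12\sum_{i=1}^{2c}\dv(h_i).$$
The pull-back of $B$ is $c$ times the divisor of $\fb$, plus half a sum of general members of a free linear system. Since $\Phi>0$, Bertini's theorem shows that $(\widehat X,\widehat\D+B)$ is klt and that our resolution is a log resolution of it.

The preimage of $W$ is a divisor. By \eqref{eq:snc}, the minimal log discrepancy of $(\widehat X,\widehat\D+B)$ at $W$ is attained by a component $F$ of this divisor that dominates $W$. By the choice of the $h_i$ we have $\ord_F(B)=c\ord_F(\fb)$. So $u:=\ord_F$ satisfies $\mld(W)=\Phi(u)$.

On the other hand $\hat v(B)\ge c\,\hat v(\fb)$, so $\mld(Z)\le\Phi(\hat v)$ for the same pair. Now \eqref{eq:lsc} and \eqref{eq:lift} give
$$\Phi(u)\le\kappa+a.$$

Compare this with \eqref{eq:penalty}. The terms of the two sums there are nonnegative integers, and $c>a$. So all these terms vanish. Thus $w:=u_X$ has center $W$ and satisfies $A_{X,\D}(w)\le a$ and $w(\fa_j)\ge m_j$. Moreover $\rho_k=1$ for every $k$. By \eqref{eq:congruence}, this gives first $r_{0,1}\equiv1$ and then $w(g_k)\equiv e_k\pmod R$.
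\end{proof}

\subsection{Specialization inside the center}
We prove Theorem A(i). Replace $X$ by an affine neighborhood of the generic point of $W$ on which all the $RG_k$ are principal, for some $R\ge2$. For $j\ge1$ let
\begin{equation}\label{eq:ideals}
\fa_j:=\{f\in\cO(X),\ v(f)\ge j\}.
\end{equation}
Proposition~\ref{prop:main}, applied to $\fa_1,\dots,\fa_l$, gives a valuation $w_l$ with center $W$ that satisfies (a) and (c), and such that $w_l(\fa_j)\ge j$ for $j\le l$. Lemma~\ref{lem:compact} then gives a single $w$ satisfying (a) and (c), with $w(\fa_j)\ge j$ for every $j$.

This means that $w\ge v$ on $\cO(X)$. A function that does not vanish identically on $W$ has value $0$ under both $v$ and $w$. Hence $w\ge v$ on $\cO_{X,W}$, which is (b). \qed

\subsection{Specialization to a divisor}
We prove Theorem A(ii). Shrink $X$ as above, so that in addition $S=\dv(\sigma)$. Keep the notation \eqref{eq:ideals}, and set $a:=A_{X,\D}(v)+\dim Z-\dim W$. The divisor $S$ is normal and $(S,\D_S)$ is klt \cite[Section 5.4]{KM}. Since $Z\not\subset S$ and $Z\ne X$, we have $Z\cap S\ne S$. So $W\ne S$, and the ideals $\fa_j\cO_S$ are nonzero.

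By Lemma~\ref{lem:compact} applied on $S$, it suffices to find, for each fixed $l$, a divisorial valuation $w_l$ on $S$ with center $W$ that satisfies (a), (c) and $w_l(\fa_j\cO_S)\ge j$ for $j\le l$.

Fix a log resolution $\pi:Y\to X$ of $(X,S+\D)$, of the $G_k$, of $\fa_1,\dots,\fa_l$ and of the ideal of $W$. Write its simple normal crossing divisor as $S'+\sum F_i$, where $S'$ is the strict transform of $S$. The plt assumption gives
$$\alpha_i:=A_{X,S+\D}(\ord_{F_i})>0\quad\text{for all }i.$$
We first produce a valuation on $X$ whose center on $Y$ lies in $S'$.

For $d\ge1$, let $X_d\subset X\times\A^1$ be defined by $\tau^d=\sigma$. It is finite and flat over $X$, \'etale outside $S$, and regular at the unique point above the generic point of $S$. So it is a normal variety, and $S_d:=\dv(\tau)$ maps isomorphically to $S$. If $\D_d$ is the pull-back of $\D$, then
$$(X_d,S_d+\D_d)\to(X,S+\D)$$
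is crepant. In particular $(X_d,\D_d)$ is klt.

Since $v(\sigma)=0$, any extension $v_d$ of $v$ to $X_d$ is unramified. It is therefore integer-valued, and $A_{X_d,\D_d}(v_d)=A_{X,\D}(v)$. Its center maps finitely onto $Z$, so it contains the unique preimage of $W$, which we identify with $W$. Apply Proposition~\ref{prop:main} on $X_d$ to $v_d$ and the pull-backs of $\fa_1,\dots,\fa_l$ and the $G_k$. We obtain a divisorial valuation $u_d$ with center $W$, so that $u_d(\tau)\ge1$. Its restriction $u$ to $\C(X)$ has center $W$ and satisfies
$$u(\sigma)\ge d,\qquad u(\fa_j)\ge j\quad(j\le l),\qquad u(G_k)-v(G_k)\in\Z.$$
By \eqref{eq:snc} and \eqref{eq:finite} it also satisfies
\begin{equation}\label{eq:plt}
\sum_i\alpha_i\,u(F_i)\le A_{X,S+\D}(u)=A_{X_d,\D_d}(u_d)-u_d(\tau)\le a-1.
\end{equation}

The $\alpha_i$ are positive, so \eqref{eq:plt} bounds each $u(F_i)$ independently of $d$. But $\pi^*S$ is $S'$ plus a fixed combination of the $F_i$, and $u(\sigma)\ge d$. For $d$ large we therefore have $u(S')>0$. Fix such a $d$.

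Let $I:=\{i,\ u(F_i)>0\}$, and let $V$ be the component of $S'\cap\bigcap_{i\in I}F_i$ containing $c_Y(u)$. The set $\pi^{-1}(W)$ is a union of some of the $F_i$, and it contains $c_Y(u)$. Hence $I$ is nonempty and $\pi(V)=W$.

Let $w_l$ be the monomial valuation on $S'$, at the generic point of $V$, with weight $u(F_i)$ on $F_i|_{S'}$ for $i\in I$. The weights are positive integers, so $w_l$ is a divisorial valuation. Its center on $S$ is $W$. By adjunction on $Y$ and \eqref{eq:plt},
$$A_{S,\D_S}(w_l)=\sum_{i\in I}\alpha_i\,u(F_i)\le a-1.$$
The pull-backs of $\fa_1,\dots,\fa_l$ and of the $G_k$ are given by combinations of the $F_i$ alone. Hence $w_l(\fa_j\cO_S)=u(\fa_j)\ge j$ for $j\le l$, and $w_l(G_k|_S)=u(G_k)$. This is the required valuation. \qed

\section{Proof of Theorem B}

\subsection{Hilbert functions}
We prove Theorem B(i). Choose a smooth curve $T$, a point $0\in T$ with local parameter $\sigma$, and a morphism $T\to X$ that sends $0$ to $x$ and the generic point into $X_{\rm reg}\setminus\supp\D$. Let $Z\subset X\times T$ be its graph, and set
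$$S:=X\times\{0\},\qquad W:=\{(x,0)\}.$$
The pair $(X\times T,S+\D\times T)$ is plt, and adjunction gives back $(X,\D)$.

The local ring of $X\times T$ at the generic point of $Z$ is regular of dimension $n$. Let $v$ be the monomial valuation with weights $a_1,\dots,a_n$ on a regular system of parameters. Its center is $Z$ and its log discrepancy is $\sum a_i$. Theorem A(ii) gives a divisorial valuation $w$ on $X$, centered at $x$, with $A_{X,\D}(w)\le\sum a_i$. Moreover $w(f|_S)\ge v(f)$ for every $f$ in $\cO:=\cO_{X\times T,(x,0)}$.

Let $I_m:=\{f\in\cO,\ v(f)\ge m\}$. The module $\cO/I_m$ is supported on the graph $Z$, so it is finite over $\cO_{T,0}$. It is torsion free because $v(\sigma)=0$. It is therefore free. Computing at the generic point of $Z$, its rank is
$$\#\Big\{\alpha\in\N^n,\ \sum a_i\alpha_i<m\Big\}.$$
This is also the dimension of $\cO/(I_m,\sigma)$, which surjects onto $\cO_{X,x}/\fa_m(w)$. The first assertion follows. When all $a_i=1$ the rank is $\binom{n+m-1}{n}$, so $\vol(w)\le1$. \qed

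\smallskip
The same argument applies to linear systems in a projective family.

\begin{cor}\label{cor:family}
Let $(X,\D)$ be klt and let $X\to T$ be a projective surjective morphism to a smooth curve, with generic fiber $X_\eta$. Assume that the fiber $S$ over $0\in T$ is a prime divisor and that $(X,S+\D)$ is plt. Let $v$ be a divisorial valuation whose center dominates $T$. Then there is a divisorial valuation $w$ on $S$, with $A_{S,\D_S}(w)\le A_{X,\D}(v)$, such that for every line bundle $L$ on $X$ and every $m$
$$\dim_\C\{s\in H^0(S,L),\ w(s)\ge m\}\ \ge\ \dim_{\C(T)}\{s\in H^0(X_\eta,L),\ v(s)\ge m\}.$$
If every section of $L|_S$ extends to a neighborhood of $S$, then the order of $w$ on the base ideal of $L|_S$ is at least the order of $v$ on the base ideal of $L|_{X_\eta}$.
\end{cor}

\begin{proof}
The center $Z$ of $v$ meets $S$ by properness. Apply Theorem A(ii) with $W$ a component of $Z\cap S$, so that $\dim W=\dim Z-1$.

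Let $H$ be the free $\cO_{T,0}$-module of sections of $L$ near $S$, and let $\sigma$ be a local parameter at $0$. Then $H/\sigma H$ injects into $H^0(S,L)$. The submodule $H_m:=\{s\in H,\ v(s)\ge m\}$ is saturated because $v(\sigma)=0$, so $H_m/\sigma H_m$ injects as well. Its dimension is the right-hand side above. Both assertions now follow from the inequality $w(s|_S)\ge v(s)$ for $s\in H$.
\end{proof}

\subsection{Non-nef loci}
Theorem A moves a valuation from a subvariety to each of its points. The opposite move is elementary at a general point.

\begin{lem}\label{lem:generic}
Let $(X,\D)$ be a pair, $Y\to X$ a resolution, $\fj\subset\cO_Y$ a nonzero ideal, and $Z\subsetneq X$ a subvariety. There is a dense open set $Z^\circ\subset Z$ with the following property. For every divisorial valuation $v$ centered at a closed point of $Z^\circ$, there is a divisorial valuation $v^\flat$ with center $Z$ such that
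$$A_{X,\D}(v^\flat)\le A_{X,\D}(v)-\dim Z,\qquad v^\flat(\fj)=v(\fj).$$
\end{lem}

\begin{proof}
Replace $Y$ by a higher model that is a log resolution of $(X,\D)$, of $\fj$ and of the ideal of $Z$, with simple normal crossing divisor $\sum F_i$. By generic smoothness, choose a smooth dense open $Z^\circ\subset Z$ over which every stratum mapping into $Z$ is smooth or empty.

Let $V$ be the smallest stratum containing $c_Y(v)$. It maps into $Z$, because the preimage of $Z$ is a union of some $F_i$. It is thus smooth over $Z^\circ$ and dominates $Z$. Since $c_Y(v)$ lies in a fiber, its codimension in $V$ is at least $\dim Z$.

At the generic point of $c_Y(v)$, complete the equations of the $F_i\supset V$ to a regular system of parameters. This takes at least $\dim Z$ further functions, and $v\ge1$ on each of them. By \eqref{eq:snc},
$$A_Y(v)\ge\sum_iv(F_i)+\dim Z.$$
The monomial valuation $v^\flat$ with weights $v(F_i)$ at the generic point of $V$ therefore has the required properties.
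\end{proof}

We now prove Theorem B(ii). Fix a log resolution $Y\to X$ and a constant $C$ as in \eqref{eq:compare}. Let $\fj_k$ be the ideals given by Lemma~\ref{lem:approx} for the pull-back of $D$. Fix $\lambda>0$, and let $Z$ be an irreducible component of the closure of
$$\Sigma:=\{x,\ \mu_a(D,x)\ge\lambda\}.$$
We must show that every closed point of $Z$ lies in $\Sigma$.

For $z\in\Sigma$ and $k\ge1$, there is a divisorial valuation $v$ centered at $z$ with $A_{X,\D}(v)\le a$ and $v_\num(D)\ge\lambda-1/k$. By Lemma~\ref{lem:approx},
\begin{equation}\label{eq:level}
\frac{v(\fj_k)}k\ge\lambda-\frac{1+Ca}k.
\end{equation}
For $k$ large the right-hand side is positive. So $\Sigma$ lies in the image of the zero locus of $\fj_k$, and $Z\ne X$.

The set $\Sigma\cap Z$ is dense in $Z$. For each $k$ we may thus take $z$ in the open set that Lemma~\ref{lem:generic} attaches to $\fj_k$. By \eqref{eq:level} and Lemma~\ref{lem:approx}, we get a divisorial valuation $v^\flat$ with center $Z$ such that
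$$A_{X,\D}(v^\flat)\le a-\dim Z,\qquad v^\flat_\num(D)\ge\lambda-\frac{1+Ca}k.$$
Let $x$ be any closed point of $Z$. Theorem A(i) gives a divisorial valuation $w$ centered at $x$ with $A_{X,\D}(w)\le a$ and $w\ge v^\flat$ on $\cO_{X,x}$. By \eqref{eq:monotone},
$$\mu_a(D,x)\ge\lambda-\frac{1+Ca}k.$$
Letting $k\to\infty$ gives $x\in\Sigma$. This proves upper semicontinuity.

If $\mu_a(D,x)>0$, then $x\in\nn(D)$ by definition. Conversely, let $x\in\nn(D)$ and $a\ge n$. By Theorem A(i) and \eqref{eq:monotone}, some divisorial valuation $w'$ centered at $x$ has $w'_\num(D)>0$. By Theorem B(i), some divisorial valuation $w$ centered at $x$ has $A_{X,\D}(w)\le n$. Izumi's theorem \cite{Rees} gives $\varepsilon>0$ with $w\ge\varepsilon w'$ on the normal local ring $\cO_{X,x}$. As in \eqref{eq:monotone}, it follows that
$$\mu_a(D,x)\ge w_\num(D)\ge\varepsilon\,w'_\num(D)>0.$$
This completes the proof. \qed

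\end{document}
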